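\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Spec}{Spec}
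\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Subadditivity of adjoint ideals in regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be an excellent regular local ring. We determine when Lipman's
adjoint ideals satisfy $\adj(IJ)\subseteq\adj(I)\adj(J)$ for all ideals $I$ and
$J$ of $R$. This was known in equal characteristic zero and in dimension two. We
prove it in dimension three, in every characteristic, by bounding its failure in
terms of cohomology on a resolution. In the last section we show that it fails
in every $R$ of dimension at least four and positive residue characteristic,
even for $\m$-primary ideals and up to integral closure. For multiplier ideals
with rational exponents in characteristic $p$, it fails already in dimension
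three.
\end{abstract}

\maketitle

\section{Introduction and Notations}

Let $(R,\m)$ be an excellent regular local ring of dimension $d$ with residue
field $k$. All ideals are assumed to be nonzero, and $\overline I$ denotes the
integral closure of $I$. A \textit{prime divisor} of $R$ is a valuation
$v=\ord_E$, where $E$ is an integral divisor on a normal scheme which is
birational and of finite type over $\Spec R$. Its \textit{log discrepancy} $A(v)$
is one plus the value of $v$ on the Jacobian ideal of its valuation ring over
$R$. Following Lipman \cite{Li2}, the \textit{adjoint} of $I$ is
\[
\adj(I)=\{r\in R \mid v(r)+A(v)>v(I)\ \text{for every prime divisor } v\}.
\]
If we replace $v(I)$ by $\lambda v(I)+\lambda'v(J)$, with
$\lambda,\lambda'\in\bbQ_{\ge0}$, we obtain the \textit{multiplier ideal}
$\cJ(I^{\lambda}J^{\lambda'})$. We say that \textit{subadditivity holds in $R$} if
\begin{equation}\label{eq:sub}
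\adj(IJ)\subseteq\adj(I)\adj(J)\qquad\text{for all ideals } I,J\subseteq R.
\end{equation}

Demailly, Ein and Lazarsfeld \cite{DEL} proved \eqref{eq:sub} for smooth complex
varieties, and Jonsson and Musta\c t\u a \cite[Appendix A]{JM} extended it to
all $R$ containing $\bbQ$. It is the property behind many applications of
multiplier ideals to commutative algebra. In other characteristics it was known
for $d=2$, by Takagi and Watanabe \cite{TW}, and for generalized monomial
ideals, by H\"ubl and Swanson \cite{HS}, where the general case is left open.
Subadditivity theorems have been proved for the test ideals of \cite{HY} and
\cite{MS}, which serve as substitutes for $\adj(I)$ in positive and mixed
characteristic. They do not decide \eqref{eq:sub}. The purpose of this paper is to
decide it for every $R$.

\vskip 1mm
\noindent{\bf Theorem.} (See Corollary \ref{c:main}.)
\textit{Let $R$ be an excellent regular local ring. The following conditions are
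equivalent:}
\begin{enumerate}
\item \textit{Subadditivity holds in $R$.}
\item \textit{$\dim R\le3$, or $R$ contains $\bbQ$.}
\end{enumerate}
\vskip 1mm

Our method has a parallel in the work of Okuma, Rossi, Watanabe and Yoshida \cite{ORWY}
on two-dimensional normal rings. They write an integrally closed ideal as
$I=H^0(X,\cO_X(-Z))$ on a resolution $X$, and they control the products of such
ideals by the numbers $q(nI)=h^1(\cO_X(-nZ))$. When a product is smaller than
expected, they see the missing elements in linear systems on the exceptional
locus, see \cite[Example 2.8 and Theorem 3.23]{ORWY}. Both steps have analogues for
$\adj(I)=H^0(Y,I\omega_Y)$. The preliminary results, and the linear system that we
need, are collected in Section 2.

In Section 3 we show that the annihilators of the modules $H^i(Y,I\omega_Y)$,
$i>0$, bound the failure of \eqref{eq:sub}. The vanishing of these modules is the
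subject of Lipman's conjecture \cite[(2.2)]{Li2}, for which see also
\cite{HV,KM,Is}. We need it only for $d\le3$, where it reduces to a theorem on
two-dimensional singularities.

\vskip 1mm
\noindent{\bf Theorem.} (See Theorem \ref{t:three}.)
\textit{If $\dim R\le3$, then subadditivity holds in $R$.}
\vskip 1mm

A nonzero cohomology module does not by itself contradict \eqref{eq:sub}. In
Section 4 we construct adjoint ideals whose elements of low order have a common
base point on an exceptional plane, although no valuation in the definition
imposes that point. On singular varieties over $\mathbb C$, subadditivity is
restored by multiplying with the Jacobian ideal \cite{Ta}. In characteristic $p$
no correction of this kind is possible.

\vskip 1mm
\noindent{\bf Theorem.} (See Theorem \ref{t:fail}.)
\textit{Assume that $\dim R\ge4$ and that $k$ has characteristic $p>0$. For every
$c\in R\setminus\sqrt{pR}$ there exist $\m$-primary ideals $I$ and $J$ such that}
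\[
c\cdot\adj(IJ)\not\subseteq\overline{\adj(I)\adj(J)}.
\]

In characteristic $p$ the same construction shows that subadditivity with
rational exponents fails as soon as $d\ge3$, see Theorem \ref{t:rat}.

\section{Preliminaries and a linear system in the plane}

We call $Y\to\Spec R$ a \textit{model} if it is a composite of blowing-ups with
regular centers. We write $K_Y$ for the relative canonical divisor and
$\omega_Y=\cO_Y(K_Y)$. One has $\RG(Y,\cO_Y)=R$, and therefore
$\RG(Y,\omega_Y)=R$ by duality. If $I\cO_Y$ is invertible, then
$\adj(I)=H^0(Y,I\omega_Y)$ by \cite[(1.3.1)]{Li2}.

Let $y\in Y$ and let $z_1,\dots,z_h$ be a regular system of parameters of
$\cO_{Y,y}$. Given positive rational weights $v(z_i)$, the \textit{monomial
valuation} $v$ is defined as follows: $v(r)\ge\alpha$ if $r$ lies in the ideal
generated by the monomials of weight at least $\alpha$. It is a positive multiple
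of a prime divisor, and we extend $A$ to such multiples by homogeneity. The
following facts are standard, see \cite{HS} and \cite[Corollary 2.11]{Ko}.

\begin{prop}\label{p:val}
With the previous notation, the following statements hold.
\begin{enumerate}
\item If $v$ is a prime divisor which is nonnegative on $\cO_{Y,y}$, then
$A(v)\ge v(K_Y)+\sum v(z_i)$. Equality holds if $v$ is monomial in the $z_i$.
\item Let $v$ be monomial, and let $\bar v$ be the monomial valuation of
$\cO_{Y,y}/(z_1,\dots,z_i)$ given by the remaining weights. If $\bar r$ is the
image of $r$, then
\[
\min\{\bar v(\bar r),v(z_1),\dots,v(z_i)\}\le v(r)\le\bar v(\bar r).
\]
\end{enumerate}
\end{prop}

The $\m$-adic order has log discrepancy $d$, so
\begin{equation}\label{eq:mn}
\adj(\m^n)\subseteq\m^{n-d+1}\qquad(n\ge d).
\end{equation}
We also use two theorems in low dimension.

\begin{thm}[{Cossart--Piltant \cite[Proposition 4.4]{CP1}, \cite[\S4]{CP2}}]
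\label{t:CP}
If $d\le3$, then for every ideal $I$ there is a model $Y$ such that $I\cO_Y$ is
invertible.
\end{thm}

\begin{thm}[{Lipman \cite[Theorem 2.3]{Li1}, \cite[Theorem 10.4]{Ko}}]
\label{t:GR}
Let $V$ be a regular scheme, projective and birational over an excellent local
domain of dimension at most two, and let $\omega_V$ be a dualizing sheaf. Then
$H^i(V,\omega_V)=0$ for $i>0$.
\end{thm}

The next example starts from the points and lines of $\bbP^2(\bbF_p)$. Cascini and
Tanaka \cite{CT} used this configuration to violate Kawamata--Viehweg vanishing on
a rational surface. We pull it back by a power map, as in \cite{BG}, in order to
make the defect large.

\begin{ex}\label{e:plane}
Let $p$ be a prime, let $m\ge1$ be prime to $p$, and put $S=\bbF_p[x_0,x_1,x_2]$.
Choose a basis $\beta_0=1,\beta_1,\beta_2$ of $\bbF_{p^3}$ over $\bbF_p$. The
forms $\ell_i=\sum_j\beta_j^{p^i}x_j$, $i=0,1,2$, are linearly independent and
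conjugate over $\bbF_p$. Let
\[
\Gamma=\{\xi\in\overline{\bbF}_p^{\,3}\mid
(\ell_0(\xi)^m,\ell_1(\xi)^m,\ell_2(\xi)^m)=(\lambda,\lambda^p,\lambda^{p^2})
\text{ for some }\lambda\in\bbF_{p^3}^{\times}\},
\]
and let $B$ be the image of $\Gamma$ in $\bbP^2$. It contains $P=(1:0:0)$. For
$\mu$ in a set of representatives of $\bbF_{p^3}^\times/\bbF_p^\times$ put
\[
C_\mu=\mu\ell_0^m+\mu^p\ell_1^m+\mu^{p^2}\ell_2^m\in S,
\qquad F=\prod_\mu C_\mu .
\]
Thus $\deg F=m(p^2+p+1)$.
\end{ex}

\begin{clm}\label{cl:curves}
The curves $C_\mu=0$ are smooth. Two of them meet transversally, and only at
points of $B$. Each point of $B$ lies on exactly $p+1$ of them.
\end{clm}

They are Fermat curves of degree prime to $p$, hence smooth. Let
$\phi\colon\bbP^2\to\bbP^2$ be the $m$-th power map in the coordinates $\ell_i$.
In these coordinates the $\bbF_p$-points are the points
$(\lambda:\lambda^p:\lambda^{p^2})$, and the $\bbF_p$-lines have equations
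$\sum\mu^{p^i}\ell_i=0$. So $B=\phi^{-1}(\bbP^2(\bbF_p))$, and our curves are the
pull-backs of the $\bbF_p$-lines. The claim follows because $\phi$ is \'etale over
the complement of $\ell_0\ell_1\ell_2=0$, which contains $\bbP^2(\bbF_p)$.

\begin{clm}\label{cl:CB}
A form of degree at most $(2p+1)m-3$ which vanishes on $B\setminus\{P\}$ also
vanishes at $P$.
\end{clm}

After multiplying by a power of $x_0$, it suffices to treat forms $H$ of degree
exactly $(2p+1)m-3$. We show that every such form satisfies
\begin{equation}\label{eq:sum}
\sum_{\xi\in\Gamma}H(\xi)\,\bigl(\ell_0(\xi)\ell_1(\xi)\ell_2(\xi)\bigr)^{1-m}=0 .
\end{equation}
We may assume $H=\prod\ell_i^{e_i}$. The set $\Gamma$ is stable under multiplying
any one coordinate $\ell_i$ by an $m$-th root of unity. Hence the sum is zero
unless $e_i+1-m=me_i'$ with integers $e_i'$. In that case $e_i'\ge0$ and
$\sum e_i'=2p-2$, and the sum equals
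$m^3\sum_{\xi\in\bbF_p^3}\prod\ell_i(\xi)^{e_i'}$. This is zero by Chevalley's
lemma: a polynomial in three variables of degree less than $3(p-1)$ has sum zero
over $\bbF_p^3$.

The points of $\Gamma$ above $P$ are the $(\zeta,0,0)$ with $\zeta^{m(p-1)}=1$, and
each of them contributes $H(1,0,0)$ to \eqref{eq:sum}. Since $p\nmid m(p-1)$, the
claim follows.

\vskip 1mm
The set $B'=B\setminus\{P\}$ is defined over $\bbF_p$. Let $\fb\subset S$ be its
homogeneous ideal. Choose a form $g\in\fb$ with $g(P)\ne0$ of least possible
degree $D$. By this choice
\begin{equation}\label{eq:base}
\fb\subseteq(x_0^D,x_1,x_2).
\end{equation}
Claim \ref{cl:CB} gives $D\ge(2p+1)m-2$, and therefore
\begin{equation}\label{eq:gap}
D+2-\frac{2\deg F}{p+1}\ \ge\ \frac{p-1}{p+1}\,m\ \ge\ \frac m3 .
\end{equation}

\section{Subadditivity in dimension three}

The following ideal plays for $\adj(I)$ the role that $q(I)$ plays in \cite{ORWY}.

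\begin{defn}
Let $Y$ be a model such that $I\cO_Y$ is invertible. We put
\[
\fq(I)=\prod_{i>0}\Ann_RH^i(Y,I\omega_Y).
\]
\end{defn}

The proof in \cite{DEL} restricts to the diagonal of a product over the ground
field. We replace the diagonal by the dual of the cup product, which is available
in mixed characteristic too.

\begin{thm}\label{t:cup}
Let $Y$ be a model on which $I\cO_Y$ and $J\cO_Y$ are invertible. Then
\[
\fq(I)\,\fq(J)\adj(IJ)\subseteq\adj(I)\adj(J).
\]
\end{thm}

\begin{proof}
Write $(-)^\vee=\mathbf R\Hom_R(-,R)$ and $\cP_I=\RG(Y,I\omega_Y)$. Grothendieck
duality gives $\cP_I\cong\RG(Y,(I\cO_Y)^{-1})^\vee$, and similarly for $J$ and
$IJ$. Since $R$ is regular, all these complexes are perfect, so $(-)^\vee$
commutes with their derived tensor products. Hence the dual of the cup product
\[
\RG(Y,(I\cO_Y)^{-1})\Lot\RG(Y,(J\cO_Y)^{-1})\longrightarrow\RG(Y,(IJ\cO_Y)^{-1})
\]
is a morphism $\delta\colon\cP_{IJ}\to\cP_I\Lot\cP_J$. After tensoring with the
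fraction field $K$ of $R$, each of the three complexes becomes $K$ and $\delta$
becomes the identity.

Consider the distinguished triangle $\adj(I)\to\cP_I\to\tau_{\ge1}\cP_I$. If two
elements of $R$ act as zero on the outer terms of a distinguished triangle, then
their product acts as zero on the middle term. By induction on the truncations,
every $c\in\fq(I)$ acts as zero on $\tau_{\ge1}\cP_I$ in the derived category.
Thus multiplication by $c$ on $\cP_I$ factors through a morphism
$\cP_I\to\adj(I)$. Likewise $c'\in\fq(J)$ gives a morphism $\cP_J\to\adj(J)$. We
compose their tensor product with $\delta$ and take $H^0$, obtaining
\[
\adj(IJ)\longrightarrow\adj(I)\otimes_R\adj(J)\longrightarrow\adj(I)\adj(J).
\]
Over $K$ this map is multiplication by $cc'$. Its target is torsion-free, so the
map itself is multiplication by $cc'$.
\end{proof}

We now compute $\fq(I)$ in low dimension by passing to a hypersurface section. In
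characteristic zero such arguments appear in Cutkosky's appendix to \cite{Li2}
and in \cite{HV}. We use the generic section, which is regular in every
characteristic.

\begin{prop}\label{p:van}
Assume $d\le3$, and let $Y$ be a model such that $I\cO_Y$ is invertible. Then
$H^i(Y,I\omega_Y)=0$ for $i>0$.
\end{prop}

\begin{proof}
Write $I=(a_1,\dots,a_r)$ and $R'=R[T_1,\dots,T_r]_{\m R[T]}$. The ring $R'$ is
excellent, regular of dimension $d$, and faithfully flat over $R$. Put
$Y'=Y\times_RR'$, and let $V\subset Y'$ be the zero scheme of the section
$\sum a_iT_i$ of the invertible sheaf $I\cO_{Y'}$. We have an exact sequence
\[
0\to\omega_{Y'}\to I\omega_{Y'}\to\omega_V\to0 .
\]
As $\omega_{Y'}$ has no higher cohomology,
$H^i(Y,I\omega_Y)\otimes_RR'\cong H^i(V,\omega_V)$ for $i>0$. We may assume
$V\ne\emptyset$.

The $a_i$ generate $I\cO_Y$, so the zero scheme of $\sum a_iT_i$ in
$Y\times\mathbb A^r$ is a vector bundle over $Y$. The scheme $V$ is a localization
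of it. Hence $V$ is regular and integral, and its generic point lies over the
generic point of $Y$. It follows that $V$ is projective and birational over its
image in $\Spec R'$, which is the spectrum of an excellent local domain of
dimension at most two. Theorem \ref{t:GR} completes the proof.
\end{proof}

\begin{thm}\label{t:three}
Let $R$ be an excellent regular local ring of dimension at most three. Then
$\adj(IJ)\subseteq\adj(I)\adj(J)$ for all ideals $I$ and $J$.
\end{thm}

\begin{proof}
By Theorem \ref{t:CP} there is a model $Y$ on which $IJ\cO_Y$ is invertible. Then
so are $I\cO_Y$ and $J\cO_Y$. Proposition \ref{p:van} gives $\fq(I)=\fq(J)=R$, and
we apply Theorem \ref{t:cup}.
\end{proof}

\section{The existence of counterexamples}

We first treat rings in which $p$ is divisible by a regular parameter. The idea is
as follows. A divisor of the form $F^\theta g^\epsilon$, with $\theta$ slightly
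below $2/(p+1)$, has a multiplier ideal that vanishes along $B'$; the small factor
$g^\epsilon$ is the usual tie-breaking. By \eqref{eq:base}, the elements of degree
less than $D$ in this ideal also vanish at $P$. By \eqref{eq:gap}, the form $g$
stays in the multiplier ideal after a large power of $\m$ is added to the data.
One more variable turns the rational exponents into integers, as suggested by
Musta\c t\u a's summation formula \cite{Mu}.

\begin{thm}\label{t:key}
Assume that $d\ge4$ and that $k$ has characteristic $p>0$. Let
$x_0,x_1,x_2,t,s_1,\dots,s_{d-4}$ be a regular system of parameters with
$p\in tR$. For every $n\ge1$ there exist an $\m$-primary ideal $I$ and a valuation
$w$, monomial in these parameters, such that
\[
w(\m)=w(x_0)=1\qquad\text{and}\qquad w(\adj(\m^nI))\le w(\adj(I)).
\]
\end{thm}

\begin{proof}
Take $F$, $g$ and $D$ from Example \ref{e:plane}, with $m\ge3n$. Lift each
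irreducible factor of $Fg$ in $S$ to a form in $\bbZ[x_0,x_1,x_2]$. After scaling
$g$, we lift $F$ and $g$ as the corresponding products. We use the same letters
for the images of the lifts in $R$. Put
\[
\epsilon=\frac1D,\qquad\theta=\frac{2-\epsilon/2}{p+1},\qquad N=2(p+1)D,\qquad
a=N(1-\theta),\qquad b=N(1-\epsilon).
\]
Then $a$ and $b$ are positive integers. For an integer $M$ to be chosen later, we
define
\[
f=F^ag^b,\qquad h_0=F^{a-1}g^{b-1},\qquad h=h_0g,\qquad I=(f,t^N)+\m^M .
\]
Every valuation $v$ satisfies
\begin{equation}\label{eq:split}
(1-1/N)\,v(f)=v(h_0)+\theta v(F)+\epsilon v(g).
\end{equation}

Let $Y$ be the blowing-up of $(x_0,x_1,x_2)$. Its closed fiber is $\bbP^2_k$. At a
closed point $y$ of this fiber, let $z$ be one of the $x_i$ which generates
$(x_0,x_1,x_2)\cO_{Y,y}$. Near $y$, the divisor $K_Y$ is defined by $z^2$, and the
fiber is defined by $z,t,s_1,\dots,s_{d-4}$.

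\begin{clm}\label{cl:in}
$h\in\adj(\m^nI)$ for every $M$.
\end{clm}

Let $v$ be a prime divisor. If $v(f)=0$, then $v(\m^nI)=0<A(v)$. So assume
$v(f)>0$. Choose a closed point $y$ in the closure of the center of $v$ on $Y$.
By Claim \ref{cl:curves}, at most $p+1$ of the elements $C_\mu/z^m$ are nonunits
of $\cO_{Y,y}$. Moreover any one or two of these nonunits, together with $z$ and
$t$, are part of a regular system of parameters. Among $p+1$ nonnegative numbers,
the two largest make up at least $2/(p+1)$ of the sum. Hence Proposition
\ref{p:val}(1) gives
\[
A(v)\ge3v(z)+v(t)+\frac2{p+1}\bigl(v(F)-v(z)\deg F\bigr).
\]
We also have $(1-\epsilon)v(g)\ge(D-1)v(z)$ and $v(z)\ge v(\m)$. Adding and using
\eqref{eq:gap}, we get
\begin{equation}\label{eq:lc}
(1-\epsilon)v(g)+A(v)>n\,v(\m)+\theta v(F)+v(t).
\end{equation}
The inequality is strict if $v(F)>0$, because $\theta<2/(p+1)$. It is strict if
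$v(F)=0$, because then $v(z)=0<v(g)$. By \eqref{eq:split} and \eqref{eq:lc},
\[
v(h)+A(v)>n\,v(\m)+(1-1/N)\,v(f)+(1/N)\,v(t^N)\ge v(\m^nI).
\]
This proves the claim.

\vskip 1mm
The ring $R/(t,s_1,\dots,s_{d-4})$ has characteristic $p$. We identify its
completion with $k[[x_0,x_1,x_2]]$, and we write $\bar r=\sum_jr_j$ for the image
of $r\in R$, where $r_j$ is a form of degree $j$. Let $\bar w$ be the monomial
valuation of $k[[x_0,x_1,x_2]]$ with weights $1,D,D$, and put
$j_0=\bar w(\bar h)$.

\begin{clm}\label{cl:out}
If $M$ is large, then $r_j\in h_0\,\fb\,k[x_0,x_1,x_2]$ for all $r\in\adj(I)$ and
all $j\le j_0$.
\end{clm}

Let $\xi$ be either a point of $B'$ in $\bbP^2_k$ or an irreducible component of
the curve $Fg=0$ in $\bbP^2_k$. There are finitely many such $\xi$. Let
$e\in\{2,1\}$ be the codimension of $\xi$, and let $o(\cdot)$ be the order of
vanishing of a form along $\xi$.

If $e=2$, put $y=\xi$. If $e=1$, let $y\in\xi$ be a smooth point of the reduced
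curve $Fg=0$ which lies over a closed point of $\bbP^2_{\bbF_p}$. Choose
$u_1,u_2\in\bbZ[x_0/z,x_1/z,x_2/z]$ which are local coordinates at the point of
$\bbP^2_{\bbF_p}$ below $y$. They are then local coordinates of $\bbP^2_k$ at $y$.
When $e=1$ we take $u_1=\varphi/z^{\deg\varphi}$, where $\varphi$ is the lifted
irreducible factor of $Fg$ that vanishes on $\xi$. Now
$z,u_1,u_2,t,s_1,\dots,s_{d-4}$ is a regular system of parameters of $\cO_{Y,y}$.
Let $v$ be the monomial valuation with
\[
v(u_i)=1\quad(i\le e),\qquad v(t)=\gamma:=o(f)/N,
\]
and with a small rational weight $\eta>0$ on all the other parameters. Then
\begin{equation}\label{eq:three}
A(v)=e+\gamma+O(\eta),\qquad v(f)\ge o(f),\qquad v(r)\le o(r_j)+O(\eta)
\end{equation}
for $r\in R$ and $j\le j_0$, with constants independent of $r$. We check these
three assertions.

The first is Proposition \ref{p:val}(1). The second is clear if $e=1$, since
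$u_1^{o(f)}$ divides $f$. If $e=2$, then $o(F)=p+1$ and $1\le o(g)\le D$, so
\[
\gamma=p-1+\epsilon/2+(1-\epsilon)\,o(g)>o(g)\ge1 .
\]
Each $H\in\{C_\mu,g\}$ lies in $(u_1,u_2)^{o(H)}+p\,\cO_{Y,y}$, and
$v(p)\ge\gamma$. Hence $v(H)\ge o(H)$, and so $v(f)\ge o(f)$.

For the third, we reduce modulo $t,s_1,\dots,s_{d-4}$ and use Proposition
\ref{p:val}(2). The completion of the quotient ring is
$\widehat{\cO}_{\bbP^2_k,y}[[z]]$, and $r$ maps to $\sum_j(r_j/z^j)z^j$. Thus
$v(r)\le j\eta+v_0(r_j/z^j)$, where $v_0$ is the monomial valuation in $u_1,u_2$
with the given weights. If $e=2$, then $v_0(r_j/z^j)=o(r_j)$. If $e=1$, we remove
from $r_j$ the largest power of the equation of $\xi$ and restrict to $\xi$.
B\'ezout's theorem then gives $v_0(r_j/z^j)\le o(r_j)+\eta j\deg\varphi$.

Choose $\eta$ so small that the sum of the two errors in \eqref{eq:three} is less
than $1/N$. Then choose $M$ so that $v(\m^M)\ge o(f)$ for every $\xi$. Now
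$v(I)\ge o(f)$, and every $r\in\adj(I)$ satisfies
$o(r_j)+e+\gamma+1/N>o(f)$ for $j\le j_0$. All terms lie in $\frac1N\bbZ$ when
$r_j\neq0$, so \eqref{eq:split} gives
\begin{equation}\label{eq:order}
o(r_j)+e\ \ge\ o(h_0)+\theta\,o(F)+\epsilon\,o(g).
\end{equation}
For $e=1$ the right side exceeds $o(h_0)$, whence $o(r_j)\ge o(h_0)$. Therefore
$h_0$ divides $r_j$. For $e=2$ the right side is at least $o(h_0)+2+\epsilon/2$,
whence $o(r_j)>o(h_0)$. Therefore $r_j/h_0$ vanishes on $B'$. Since $\bbF_p$ is
perfect, $\fb\,k[x_0,x_1,x_2]$ is the radical ideal of $B'$, and the claim
follows.

\vskip 1mm
We can now conclude. The form $g$ contains the monomial $x_0^D$, so
$\bar w(\bar g)=D$, while $\bar w(\fb)\ge D$ by \eqref{eq:base}. Let
$r\in\adj(I)$. Claim \ref{cl:out} gives $\bar w(r_j)\ge\bar w(\bar h_0)+D=j_0$ for
$j\le j_0$, and $\bar w(r_j)\ge j_0$ is trivial for $j>j_0$. Let $w$ be the
monomial valuation of $R$ with weights $1,D,D$ on $x_0,x_1,x_2$ and weight $j_0$
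on the other parameters. By Proposition \ref{p:val}(2), $w(r)\ge j_0\ge w(h)$.
Together with Claim \ref{cl:in}, this proves the theorem.
\end{proof}

\begin{ex}
Let $R$ be $\bbF_2[[x_0,x_1,x_2,t]]$, or $\bbZ_2[[x_0,x_1,x_2]]$ with $t=2$. Take
$n=4$ and $m=13$. Then $F$ is a product of seven Fermat curves of degree $13$, the
set $B$ has $7\cdot13^2$ geometric points, and $D\ge63$. By \eqref{eq:mn},
$\adj(\m^4)\subseteq\m$. Hence the element $h\in\adj(\m^4I)$ is not integral over
$\adj(\m^4)\adj(I)$.
\end{ex}

If rational exponents are allowed, the variable $t$ is not needed. So Theorem
\ref{t:three} does not extend to rational exponents.

\begin{thm}\label{t:rat}
Assume that $R$ has characteristic $p>0$ and that $d\ge3$. Then there exist a
principal ideal $\fa$ and a rational number $\lambda>0$ such that
\[
\cJ(\m^d\fa^\lambda)\not\subseteq\overline{\cJ(\m^d)\,\cJ(\fa^\lambda)}.
\]
\end{thm}

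\begin{proof}
We follow the proof of Theorem \ref{t:key} with $n=d$, omitting $t$ and using
parameters $x_0,x_1,x_2,s_1,\dots,s_{d-3}$. Put $\fa=(F^{N\theta}g^{N\epsilon})$
and $\lambda=1/N$. Inequality \eqref{eq:lc}, without the term $v(t)$, says that
$g\in\cJ(\m^d\fa^\lambda)$.

Let $r\in\cJ(\fa^\lambda)$ and $j\le D$. Consider the valuations of Claim
\ref{cl:out} with $e=2$. Since $p=0$ in $R$, they satisfy $v(F)\ge o(F)$ and
$v(g)\ge o(g)$. In place of \eqref{eq:order} we obtain
$o(r_j)+2\ge\theta\,o(F)+\epsilon\,o(g)>2$. Hence $r_j$ vanishes on $B'$. For the
monomial valuation $w$ with weight $1$ on $x_0$ and weight $D$ on the other
parameters, \eqref{eq:base} gives $w(\cJ(\fa^\lambda))\ge D\ge w(g)$. Finally
$\cJ(\m^d)\subseteq\m$ by \eqref{eq:mn}, so $g$ is not integral over
$\cJ(\m^d)\cJ(\fa^\lambda)$.
\end{proof}

A ramified regular local ring need not have a regular parameter dividing $p$. We
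obtain one by blowing up along a curve, in the manner of N\'eron's
desingularization.

\begin{lem}\label{l:neron}
Assume $d\ge2$ and let $t\in R$ be a prime element. There exist a model $Y$,
obtained by blowing up closed points, and a closed point $y\in Y$ such that the
strict transform of $\Spec R/tR$ passes through $y$ and is regular there.
\end{lem}

\begin{proof}
The regular locus of $R/tR$ is open and nonempty. So there is a prime $\fc\ni t$
with $\dim R/\fc=1$ and $t\notin\fc^2R_\fc$. We blow up closed points along a
branch of the curve $\Spec R/\fc$ until its strict transform is regular. At the
point so obtained there is a regular system of parameters $z,u_1,\dots,u_{d-1}$
such that the curve is defined by the $u_i$. Since $t\notin(u_1,\dots,u_{d-1})^2$,
we can write
\[
t=z^e\sum_ia_iu_i+\sum_{i,j}b_{ij}u_iu_j ,
\]
where $e\ge0$ and some $a_i$ is a unit. After $e+1$ further blowing-ups along the
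curve we have $u_i=z^{e+1}u_i'$, and $t=z^{2e+1}t'$ with
$t'=\sum a_iu_i'+z\sum b_{ij}u_i'u_j'$. Thus $t'$ is a regular parameter. The
divisor $t'=0$ contains the curve, so it is not exceptional. Hence it is the
strict transform of $\Spec R/tR$.
\end{proof}

\begin{thm}\label{t:fail}
Let $R$ be an excellent regular local ring of dimension $d\ge4$ and residue
characteristic $p>0$, and let $c\in R\setminus\sqrt{pR}$. Then there exist
$\m$-primary ideals $I$ and $J$ such that
\[
c\cdot\adj(IJ)\not\subseteq\overline{\adj(I)\adj(J)}.
\]
\end{thm}

\begin{proof}
Choose a prime element $t$ which divides $p$ and does not divide $c$. (If $p=0$ in
$R$, the first condition is empty.) Take $Y$ and $y$ as in Lemma \ref{l:neron},
and put $(R',\n)=(\cO_{Y,y},\m_y)$. Let $t'$ and $\kappa$ be local equations of the
strict transform and of $K_Y$. Then $p\in t'R'$ and $c\kappa\notin t'R'$.

The completion of $R'/t'R'$ is a power series ring over a field. A nonzero power
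series in $X_0,\dots,X_{d-2}$ remains nonzero under a suitable substitution
$X_i\mapsto X_0^{N_i}$ ($i\ge1$). Hence we can choose a regular system of
parameters $x_0,x_1,x_2,t',s_1,\dots,s_{d-4}$ of $R'$ such that $c\kappa$ has finite
order $e_0$ in the discrete valuation ring $R'/(x_1,x_2,t',s_1,\dots,s_{d-4})$.

Apply Theorem \ref{t:key} to $R'$ with $n=d+e_0$. We get an $\n$-primary ideal $I'$
and a valuation $w$. By Proposition \ref{p:val}(2), $w(c\kappa)\le e_0$. With
$J'=\n^n$, \eqref{eq:mn} gives $w(\adj(J'))>e_0$, and therefore
\begin{equation}\label{eq:defect}
w(c\kappa)+w(\adj(I'J'))<w(\adj(I'))+w(\adj(J')).
\end{equation}

We regard $I'$, $J'$, $I'J'$ and their adjoints as ideal sheaves on $Y$, trivial
away from $y$. Let $W$ be an effective exceptional divisor such that $\cO_Y(-W)$
is ample. For large $l$ the ideals
\[
I=H^0(Y,I'\cO_Y(-lW)),\qquad J=H^0(Y,J'\cO_Y(-lW))
\]
are $\m$-primary and generate the respective sheaves. The log discrepancies of a
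prime divisor $v$ over $R$ and over $Y$ differ by $v(K_Y)$. So the definition of
the adjoint gives
\begin{align*}
\adj(I)&=H^0(Y,\adj(I')\,\omega_Y(-lW)),\\
\adj(J)&=H^0(Y,\adj(J')\,\omega_Y(-lW)),\\
\adj(IJ)&=H^0(Y,\adj(I'J')\,\omega_Y(-2lW)).
\end{align*}
For large $l$ the last sheaf is generated by global sections. Hence
\begin{align*}
w(\adj(IJ))&=w(\adj(I'J'))-w(\kappa)+2l\,w(W),\\
w(\adj(I)\adj(J))&\ge w(\adj(I'))+w(\adj(J'))-2w(\kappa)+2l\,w(W).
\end{align*}
By \eqref{eq:defect}, $w(c\cdot\adj(IJ))<w(\adj(I)\adj(J))$. The assertion follows
from the valuative criterion for integral dependence.
\end{proof}

\begin{cor}\label{c:main}
Let $R$ be an excellent regular local ring. Subadditivity holds in $R$ if and only
if $\dim R\le3$ or $R$ contains $\bbQ$.
\end{cor}

\begin{proof}
If $\dim R\le3$, apply Theorem \ref{t:three}. If $R$ contains $\bbQ$, then
\eqref{eq:sub} is the subadditivity theorem of \cite[Appendix A]{JM}. In all other
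cases apply Theorem \ref{t:fail} with $c=1$.
\end{proof}

Our examples use two different ideals, so they leave open the following special
case of \eqref{eq:sub}.

\begin{quest}
Assume that $\dim R\ge4$ and that $k$ has positive characteristic. Is
$\adj(I^n)\subseteq\adj(I)^n$ for every ideal $I$ and every $n\ge1$?
\end{quest}

\end{document}
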